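\documentclass{article}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
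\newcommand{\Age}{\mathrm{Age}}

\title{A short proof that invariance implies exchangeability\\
(and the case of free amalgamation)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braunfeld, Jahel and Marimon proved that if a homogeneous structure has
$k$-overlap closed age, then its invariant random expansions by a class of
slow growth are exchangeable. They also verified $k$-overlap closedness for
several families of classes defined by forbidden substructures, including the
finitely bounded free amalgamation classes of $3$-hypergraphs when $k=2$.

We give short, self-contained proofs of both results. The first follows from
one exponential moment. The second follows from one explicit hypergraph, a
lattice version of a construction of Gowers and Janzer. The same argument
covers every free amalgamation class with relations of arity greater than $k$,
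which answers a question of Braunfeld, Jahel and Marimon.
\end{abstract}

\noindent\textbf{MSC classes:} 03C15, 60G09, 60C05, 05C65.

\section{Introduction}

Let $\MM$ be a homogeneous relational structure on $\N$. An \textbf{invariant
random expansion} of $\MM$ is a random structure on $\N$, in a new language,
whose law is preserved by $\Aut(\MM)$. It is \textbf{exchangeable} if its law
is preserved by the whole symmetric group $S_\infty$. Exchangeable structures
are described by the Aldous--Hoover theorem, so one would like to solve the
following case of a problem of Aldous \cite[Problem 6.2]{Aldous}.

\begin{problem}
For which $\MM$ and which classes $\CC'$ of finite structures is every
invariant random expansion of $\MM$ with age in $\CC'$ exchangeable?
\end{problem}

Braunfeld, Jahel and Marimon \cite{BJM} gave an answer in terms of the arity of
$\MM$ and the number $|\CC'[n]|$ of members of $\CC'$ on $\{1,\dots,n\}$. Our
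aim is a simpler proof of their main results. We obtain the first of these in
a stronger form.

\begin{introthm}[Theorem \ref{thm:free}]\label{thm:A}
Let $k\geq1$, and let $\MM$ be a homogeneous structure with free amalgamation
whose relations are injective and of arity greater than $k$. Let $\CC'$ be a
hereditary class with $|\CC'[n]|=O(e^{n^{k+1-\delta}})$ for some $\delta>0$.
Then every invariant random expansion of $\MM$ with age in $\CC'$ is
exchangeable.
\end{introthm}

Theorem A of \cite{BJM} is the case in which $k=2$, the structure $\MM$ is a
$3$-hypergraph given by finitely many forbidden substructures, and $\CC'$ is
the class of graphs. An example is the generic tetrahedron-free
$3$-hypergraph. Their general statement \cite[Theorem 3.16]{BJM} is also
contained in Theorem \ref{thm:free}. The extension to all free amalgamation
classes answers \cite[Question 7.1]{BJM}.

The idea is that a non-exchangeable expansion carries information about the
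structure beneath it. Suppose that two structures on the same set receive
different laws, and that we can choose freely between them at $m$ places in an
$n$-element set. The expansion then correlates with each of the $m$ choices,
and to do so it needs $e^{\Omega(m)}$ possible values. The property called
$k$-overlap closedness in \cite{BJM} (Definition \ref{def:closed}) provides
$m\geq cn^{k+\alpha}$ such places. This gives their second main result.

\begin{introthm}[{\cite[Theorem B]{BJM}}; Theorem \ref{thm:overlap}]\label{thm:B}
Let $k\geq1$, and let $\MM$ be a homogeneous structure with $k$-overlap closed
age. Let $\CC'$ be a hereditary class which has arity at most $k$, or satisfies
$|\CC'[n]|=O(e^{n^{k+\delta}})$ for all $\delta>0$. Then every invariant random
expansion of $\MM$ with age in $\CC'$ is exchangeable.
\end{introthm}

There are two earlier lines of work. Crane and Towsner \cite{CT} and Ackerman
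\cite{Ack} represent the invariant random expansions of structures with
disjoint $n$-amalgamation for all $n$. Angel, Kechris and Lyons \cite{AKL},
followed by Balister, Bollob\'as and Janson \cite{BBJ}, allow many more base
structures but expand only by linear orders. The proof in \cite{BJM} develops
the method of \cite{AKL}, which goes back to Ne\v set\v ril and R\"odl
\cite{NR}: paste small structures at random into the hyperedges of a
hypergraph. We keep this method, together with the definitions of \cite{BJM},
and replace both of the steps that carry it out.

The first step in \cite{BJM} reduces exchangeability to finding one structure
in which certain ratios of embedding counts are close for all expansions at
once. That structure is then found by Chernoff bounds in two cases
\cite[Lemma 3.3, Theorem 3.7]{BJM}. We never select a structure or form a
ratio. We average over the pasting and the expansion together, and compute one
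expectation (Lemma \ref{lem:signs}). The estimate for it is the standard one
behind Massart's finite class lemma \cite{Massart}.

The second step in \cite{BJM} constructs a locally sparse hypergraph by random
deletion. An induction with several cases then shows that pasting creates no
forbidden structure \cite[Lemmas 3.10, 3.12, 3.14]{BJM}. We use instead an
explicit hypergraph in which no vertex outside a hyperedge has $k+1$ neighbours
inside it (Lemma \ref{lem:hypergraph}), and no induction is needed. The idea of
forcing such rigidity by prescribing inner products is due to Gowers and Janzer
\cite{GJ}, who work with random points on a sphere. We use integer points and
Behrend's pigeonhole argument \cite{Behrend}, which makes the inner products
exact and avoids volume estimates. Behrend's sets were used for related
hypergraph problems by Ruzsa and Szemer\'edi \cite{RS} and by Alon and Shapira
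\cite{AS}. Our contribution in this step is the observation that such a
hypergraph suits all free amalgamation classes at once.

\subsection{Structure of the paper and notation}

Section \ref{sec:prelim} recalls the definitions and reduces Theorems
\ref{thm:A} and \ref{thm:B} to statements about finite structures. These are
proved in Subsections \ref{sec:exch} and \ref{sec:closed}, without using any
result from the papers cited above. Section \ref{sec:final} discusses the
growth condition. We do not revisit the applications to Keisler measures in
\cite{BJM}.

We write $[n]=\{1,\dots,n\}$, and $\CC[n]$ for the members of a class $\CC$
with domain $[n]$. A prime marks the language and the class by which we expand.
If $X$ is a structure and $\phi$ is an injection of a set $A$ into its domain,
then $X^\phi$ is the structure on $A$ for which $\phi$ is an embedding into
$X$.

\section{Preliminaries}\label{sec:prelim}

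\subsection{Hereditary classes and free amalgamation}

The languages $\LL$ and $\LL'$ are countable and relational. A
\textbf{related tuple} of a structure is a tuple belonging to one of its
relations. As in \cite[Section 3]{BJM}, the relations of $\LL$-structures are
always \textbf{injective}: a related tuple has no repeated entry.

A \textbf{hereditary class} $\CC$ is a class of finite structures closed under
isomorphism and induced substructures. A finite structure is \textbf{minimal
forbidden} for $\CC$ if it is not in $\CC$ but all its proper substructures
are. We call a structure \textbf{irreducible} if any two distinct points occur
together in a related tuple. The $j$-irreducible structures of \cite{BJM}, in
which any $j$ points occur together in a related tuple, are irreducible for
every $j\geq2$.

The class $\CC$ has \textbf{free amalgamation} if, whenever two of its members
agree on their common points, their union (with no further related tuples) is
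in $\CC$. In that case every minimal forbidden structure $\F$ is irreducible.
Indeed, if distinct points $a,b$ shared no related tuple, then $\F$ would be
the union of $\F\setminus\{a\}$ and $\F\setminus\{b\}$, and so would be in
$\CC$.

\subsection{Random expansions}\label{sec:random}

\begin{definition}
Let $\CC$ and $\CC'$ be hereditary classes of $\LL$- and $\LL'$-structures. A
\textbf{consistent random expansion} of $\CC$ by $\CC'$ gives, for each
$\A\in\CC$, a probability measure $\P_\A$ on the members of $\CC'$ with the
same domain as $\A$, subject to the following condition. If $\phi$ embeds $\HH$
into $\G\in\CC$ and $X$ has law $\P_\G$, then $X^\phi$ has law $\P_\HH$. The
expansion is \textbf{exchangeable} if, for every $r$, all $\HH\in\CC[r]$ have
the same $\P_\HH$.
\end{definition}

It is enough to work with this finite notion. Let $X$ be an invariant random
expansion of a homogeneous structure $\MM$, with age in $\CC'$. For
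$\A\in\Age(\MM)$, let $\P_\A$ be the law of $X^\phi$, where $\phi$ embeds $\A$
into $\MM$. Any two such embeddings differ by an automorphism of $\MM$, so
$\P_\A$ is well defined. Since embeddings compose, $(\P_\A)$ is a consistent
random expansion. If it is exchangeable, then for an injection
$\phi\colon[r]\to\N$ the law $\P_{\MM^\phi}$ of $X^\phi$ depends only on $r$.
For each $\sigma\in S_\infty$, the structures $X^\sigma$ and $X$ then have the
same finite marginals, and hence the same law.

\subsection{Pasting}

Suppose that all relations of $\LL$ have arity greater than $k$. Let $\K$ be an
$r$-uniform hypergraph in which distinct hyperedges share at most $k$ vertices,
and let $\HH_+,\HH_-\in\CC[r]$. On each hyperedge $e$, place a copy $\HH_e$ of
one of these two structures. The resulting \textbf{pasting} is the structure on
the vertices of $\K$ whose related tuples are exactly those of the $\HH_e$. A
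related tuple has more than $k$ distinct entries, so it lies in only one
hyperedge. Hence the pasting induces $\HH_e$ on $e$.

\begin{definition}[{\cite[Definition 3.4]{BJM}}]\label{def:closed}
A hereditary class $\CC$ with relations of arity greater than $k$ is
\textbf{$k$-overlap closed} if for each $r>k$ there are $c,\alpha>0$ such that,
for arbitrarily large $n$, some $r$-uniform hypergraph $\K$ on $[n]$ has these
properties:
\begin{enumerate}
\item it has at least $cn^{k+\alpha}$ hyperedges;
\item distinct hyperedges share at most $k$ vertices;
\item every pasting of two members of $\CC[r]$ into $\K$ can be made into a
member of $\CC[n]$ by adding related tuples, none of them inside a hyperedge.
\end{enumerate}
\end{definition}

\section{Invariance and exchangeability}\label{sec:main}

\subsection{Overlap closedness implies exchangeability}\label{sec:exch}

We first show that many free choices between two structures force their laws
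to be close.

\begin{lemma}\label{lem:signs}
Let $(\P_\A)$ be a consistent random expansion of $\CC$ by $\CC'$. Let
$\HH_+,\HH_-\in\CC[r]$, and let $\phi_1,\dots,\phi_m\colon[r]\to[n]$ be
injections. Suppose that for every $s\in\{\pm1\}^m$ there is $\G_s\in\CC[n]$
into which each $\phi_j$ embeds $\HH_{s_j}$. Then for every event
$S\subseteq\CC'[r]$, the difference $\Delta=\P_{\HH_+}(S)-\P_{\HH_-}(S)$
satisfies
\[
 m\Delta^2\leq 8\log|\CC'[n]|.
\]
\end{lemma}

\begin{proof}
We may assume that $\CC'[n]$ is finite. Choose $s$ uniformly at random, and
then choose $X\in\CC'[n]$ with law $\P_{\G_s}$. For $Y\in\CC'[n]$, put
\[
 Z(Y)=\sum_{j=1}^m s_j\,\mathbf 1[Y^{\phi_j}\in S].
\]
Given $s$, consistency says that $X^{\phi_j}$ has law $\P_{\HH_{s_j}}$. So each
term of $Z(X)$ has mean $\Delta/2$, and $\E Z(X)=m\Delta/2$. On the other hand,
for a fixed $Y$, the variable $Z(Y)$ is a sum of at most $m$ independent
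uniform signs. So $\E e^{tZ(Y)}\leq(\cosh t)^m\leq e^{mt^2/2}$ for all real
$t$. By Jensen's inequality,
\[
 e^{tm\Delta/2}\;\leq\;\E e^{tZ(X)}\;\leq\;\sum_{Y\in\CC'[n]}\E e^{tZ(Y)}
 \;\leq\;|\CC'[n]|\,e^{mt^2/2}.
\]
Now take $t=\Delta/2$.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.7 and 3.19]{BJM}}]\label{thm:overlap}
Let $k\geq1$ and let $\CC$ be $k$-overlap closed. Let $\CC'$ be a hereditary
class which has arity at most $k$, or satisfies
$|\CC'[n]|=O(e^{n^{k+\delta}})$ for all $\delta>0$. Then every consistent
random expansion of $\CC$ by $\CC'$ is exchangeable.
\end{theorem}

\begin{proof}
Let $\HH_+,\HH_-\in\CC[r]$. If $r\leq k$, neither has a related tuple, so they
are equal. If $r>k$, take $\K$ as in Definition \ref{def:closed}, and let
$\phi_j$ be a bijection from $[r]$ onto its $j$th hyperedge. Given signs $s$,
paste $\HH_{s_j}$ along $\phi_j$ for each $j$, and use property (3) to obtain
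$\G_s$. By Lemma \ref{lem:signs}, for every event $S$ and arbitrarily large
$n$,
\begin{equation}\label{eq:bound}
 \bigl(\P_{\HH_+}(S)-\P_{\HH_-}(S)\bigr)^2
 \leq\frac{8\log|\CC'[n]|}{c\,n^{k+\alpha}}.
\end{equation}
Under the growth hypothesis, applied with $\delta=\alpha/2$, the right side
tends to $0$. Thus $\P_{\HH_+}=\P_{\HH_-}$.

If instead $\CC'$ has arity at most $k$, apply this to the reduct of the
expansion to each finite sublanguage of $\LL'$. Such a language has
$2^{O(n^k)}$ structures on $[n]$, and these reducts determine the laws.
\end{proof}

\subsection{Free amalgamation classes are \texorpdfstring{$k$}{k}-overlap closed}
\label{sec:closed}

Two distinct vertices of a hypergraph are \textbf{adjacent} if some hyperedge
contains both. The next lemma is our version of the construction in \cite{GJ}.
Its hyperedges are graphs of polynomials, as in a Reed--Solomon code.

\begin{lemma}\label{lem:hypergraph}
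Let $r>k\geq1$ and $0<\alpha<1$. There is $c>0$ such that, for arbitrarily
large $n$, some $r$-uniform hypergraph on $n$ vertices has at least
$cn^{k+\alpha}$ hyperedges and satisfies:
\begin{itemize}
\item[$(\star)$] a vertex adjacent to $k+1$ vertices of a hyperedge belongs to
that hyperedge.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an integer $d\geq2r^2/(1-\alpha)$, put $L=(k+1)r^k$, and let $q$ be any
positive integer. Consider the $q^{d(k+1)}$ vector-valued polynomials
\[
 p(t)=a_0+a_1t+\dots+a_kt^k,\qquad a_0,\dots,a_k\in[q]^d.
\]
For $i,j\in[r]$ we have $p(i)\in[Lq]^d$, and so
$\langle p(i),p(j)\rangle\in[dL^2q^2]$. By the pigeonhole principle, there are
numbers $g_{ij}$ and a set $P$ of at least $q^{d(k+1)}/(dL^2q^2)^{r^2}$ of
these polynomials such that
\[
 \langle p(i),p(j)\rangle=g_{ij}\qquad\text{for all }p\in P\text{ and }i,j\in[r].
\]
Take the vertex set $[r]\times[Lq]^d$, of size $n=r(Lq)^d$, and the hyperedges
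\[
 e_p=\{(i,p(i)) : i\in[r]\},\qquad p\in P.
\]
They are distinct because $r>k$. By the choice of $d$, we have
$d(k+1)-2r^2\geq d(k+\alpha)$. So there are at least $cn^{k+\alpha}$
hyperedges, with $c>0$ independent of $q$.

Suppose that $(j,y)$ is adjacent to $(i,p(i))$ for all $i\in I$, where
$p\in P$ and $|I|=k+1$. Each of these pairs lies on a hyperedge, so
$\|y\|^2=g_{jj}=\|p(j)\|^2$ and
\[
 \langle y,p(i)\rangle=g_{ji}=\langle p(j),p(i)\rangle\qquad(i\in I).
\]
Thus $y-p(j)$ is orthogonal to $p(i)$ for all $i\in I$. By Lagrange
interpolation, $p(j)$ is a linear combination of these $k+1$ vectors, so
$y-p(j)$ is orthogonal to $p(j)$ too. Therefore
$\|y-p(j)\|^2=\|y\|^2-\|p(j)\|^2=0$, and $(j,y)\in e_p$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $k\geq1$, and let $\CC$ be a hereditary class with relations of arity
greater than $k$ whose minimal forbidden structures are irreducible; for
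instance, a free amalgamation class in such a language. Then:
\begin{enumerate}
\item[(a)] $\CC$ is $k$-overlap closed, and any $\alpha\in(0,1)$ may be used in
Definition \ref{def:closed};
\item[(b)] if $\CC'$ is hereditary and $|\CC'[n]|=O(e^{n^{k+1-\delta}})$ for
some $\delta>0$, then every consistent random expansion of $\CC$ by $\CC'$ is
exchangeable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\K$ from Lemma \ref{lem:hypergraph}. By $(\star)$, two hyperedges
with $k+1$ common vertices are equal. It remains to see that every pasting $\G$
of $\HH_+,\HH_-\in\CC[r]$ into $\K$ is in $\CC$.

If not, $\G$ contains a minimal forbidden structure $\F$. It has more than $k$
points, since otherwise it would have no related tuple and would embed in
$\HH_+$. Being irreducible, $\F$ therefore has a related tuple $\bar a$. This
tuple has at least $k+1$ distinct entries and lies in a hyperedge $e$. Every
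other point of $\F$ shares a related tuple, and hence a hyperedge, with each
entry of $\bar a$. By $(\star)$ it lies in $e$. So $\F$ is a substructure of
$\HH_e\in\CC$, a contradiction.

(b) By (a), inequality \eqref{eq:bound} holds with some $\alpha>1-\delta$, and
then its right side tends to $0$.
\end{proof}

By Subsection \ref{sec:random}, this completes the proofs of Theorems
\ref{thm:A} and \ref{thm:B}.

\begin{remark}
In \cite[Theorem 3.16]{BJM}, the minimal forbidden structures must be
$(k+1)$-irreducible or, if $k\geq2$, be $k$-irreducible and of bounded size.
The growth must be $O(e^{n^{k+\delta}})$ for all $\delta>0$. Theorem
\ref{thm:free} weakens both hypotheses.

Part (b) answers \cite[Question 7.1]{BJM}, and part (a) answers the stronger
question posed after it, which includes the $4$-uniform example of
\cite[Remark 3.15]{BJM}. Those questions concern $k$-transitive structures, for
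which injectivity is no restriction. On tuples with at most $k$ distinct
entries, a relation depends only on the pattern of equalities. The remaining
tuples can be recorded by injective relations of arity greater than $k$.
\end{remark}

\section{Final questions}\label{sec:final}

The exponent $k+1$ in Theorem \ref{thm:free} cannot be raised. Expanding each
$(k+1)$-uniform hypergraph by a copy of itself is consistent and not
exchangeable, and here $|\CC'[n]|=2^{\binom{n}{k+1}}$. For some classes, Lemma
\ref{lem:signs} closes the remaining gap without Lemma \ref{lem:hypergraph}.
The argument is a blow-up, like those in \cite{BBJ} and
\cite[Proposition 3.20]{BJM}.

\begin{prop}\label{prop:monotone}
Let $\CC$ be a free amalgamation class of $(k+1)$-uniform hypergraphs closed
under deleting hyperedges, such as the tetrahedron-free $3$-hypergraphs. If
$\CC'$ is hereditary and $\log|\CC'[n]|=o(n^{k+1})$, then every consistent
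random expansion of $\CC$ by $\CC'$ is exchangeable.
\end{prop}

\begin{proof}
Deleting hyperedges one at a time takes any member of $\CC[r]$ to the edgeless
one. So it suffices to compare $\HH_+\in\CC[r]$ with the hypergraph $\HH_-$
obtained by deleting one hyperedge $T$. For $x\in[q]^T$, define
$\phi_x\colon[r]\to[r]\times[q]$ by $\phi_x(i)=(i,x_i)$ if $i\in T$, and
$\phi_x(i)=(i,1)$ otherwise. Given signs $(s_x)$, let the hyperedges of $\G_s$
be the images under $\phi_x$ of those of $\HH_{s_x}$, for all $x$.

The set $\phi_x(T)$ determines $x$, and $\HH_+$ and $\HH_-$ differ only at $T$.
So $\phi_x$ embeds $\HH_{s_x}$ into $\G_s$. Points with the same first
coordinate are not adjacent, so an irreducible substructure with at least two
points lies in the image of some $\phi_x$. Hence $\G_s\in\CC$. Apply Lemma
\ref{lem:signs} with $m=q^{k+1}$ and $n=rq$, and let $q\to\infty$.
\end{proof}

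We do not know whether the same threshold holds in general.

\begin{question}
Does Theorem \ref{thm:free}(b) remain true under the weaker hypothesis
$\log|\CC'[n]|=o(n^{k+1})$?
\end{question}

\end{document}
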